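\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\Bin}{\mathsf{Bin}}

\title{A Simple Proof of the Memory Complexity Upper Bound for Entropy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized, time-invariant finite-state machine reads i.i.d.\ samples from an unknown distribution over $[n]$, and must estimate its entropy to within $\veps$ with probability $1-\delta$. Berg, Ordentlich and Shayevitz showed that $O\big(\frac{n\log^4 n}{\veps^2\delta}\big)$ states suffice, provided that $\veps$ exceeds $10^{-5}$ by a suitable margin. Their proof rests on a fine analysis of Morris counters. We give an elementary proof in two short lemmas. The first analyzes a bias estimation machine at an arbitrary fixed time by reversing the order of its inputs. The second uses a telescoping sum to produce a coin whose bias is almost proportional to the entropy. The proof recovers the full theorem, including its explicit constants and its finite-sample guarantee, and it removes the restriction $\veps>10^{-5}$. The corresponding upper bound for mutual information follows from the same two lemmas.
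\end{abstract}

\section{Introduction}
When samples are plentiful, the cost of estimating a property of a distribution may be measured by the memory that the estimator needs. This paper concerns that cost for the Shannon entropy, in the model of Berg, Ordentlich and Shayevitz~\cite{BOS}.

Let $n\geq2$, and let $X_1,X_2,\ldots$ be independent samples from an unknown distribution $p$ over $[n]$, whose entropy is $H(p)=-\sum_x p_x\log p_x$. An \emph{$S$-state estimator} consists of an initial state $M_0\in[S]$, a randomized update rule $f:[S]\times[n]\to[S]$ that does not depend on time, and an output map $\hat H:[S]\to[0,\log n]$. Its state after $t$ samples is $M_t=f(M_{t-1},X_t)$. The \emph{memory complexity} $S^*(n,\veps,\delta)$ is the least $S$ for which some $S$-state estimator satisfies
\[
\sup_p\ \limsup_{t\to\infty}\ \Pr\big(|\hat H(M_t)-H(p)|>\veps\big)\leq\delta .
\]

The main result of~\cite{BOS}, Theorem~1 there, reads as follows. For $c>1$, $\beta>0$, $0<\delta<1$ and $L=c\log n+2$,
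\begin{equation}\label{eq:BOS}
S^*\big(n,\ 10^{-5}+\beta+\psi_c(n),\ \delta\big)\leq n\left(\frac{8L^4}{\beta^2\delta}+4L^2\right),
\end{equation}
where, with $v_n(\alpha)=\sqrt{2c\alpha^3/\log n}+\alpha/\log n$,
\[
\psi_c(n)=(e+1)n^{1-c+v_n(1)}+\min\Big\{1,\ 2(e+1)10^8\,n^{\frac{1-c}{2}+v_n(1/2)}\Big\}+\frac{100Ln^{-c}}{(1-0.5n^{-c})^2}.
\]
In addition, for fixed $c$ and $\beta$, a machine of this size reaches this accuracy with probability at least $1-3\delta$ after $\frac{n^c}{\delta}\,\mathrm{poly}(\log n)\,\mathrm{poly}(\log\frac1\delta)$ samples. We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $c>1$, $\beta>0$, $0<\delta<1$, $L=c\log n+2$ and $\veps=\beta+2n^{1-c}+Ln^{-c}$. Then
\begin{equation}\label{eq:main}
S^*(n,\veps,\delta)\leq n\left(\frac{L^4}{\beta^2\delta}+2L^2\right).
\end{equation}
Moreover, for every $p$, the machine attaining~\eqref{eq:main} is within $\veps$ of $H(p)$ with probability at least $1-2\delta$ at each time
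\begin{equation}\label{eq:time}
t\geq\frac{(n+1)N(1+\ln N)}{\delta},\qquad\text{where }N=\left\lceil\frac{L^2\ln(2/\delta)}{2\beta^2}\right\rceil .
\end{equation}
\end{theorem}

The first term of $\psi_c(n)$ is at least $2n^{1-c}$ and the third is at least $Ln^{-c}$, so~\eqref{eq:main} implies~\eqref{eq:BOS} for all values of the parameters. For fixed $c$ and $\beta$, the threshold in~\eqref{eq:time} is $O\big(\frac n\delta\log^3n\,\log^2\frac2\delta\big)$, which gives the finite-sample guarantee with $n$ in place of $n^c$.

The proof in~\cite{BOS} estimates $\log p_x$ with two Morris counters~\cite{Morris}. It needs an explicit form of Flajolet's Mellin-transform analysis~\cite{Flajolet}, which is the source of the $10^{-5}$. It also needs tail and negative-moment bounds for a random clock, bounds on logarithms of binomial variables and on counter overflow, and a mixing-time argument. We use none of these. Our machine stores a sample $x$ and records only whether a randomly chosen timer expires before $x$ appears again. For a suitable distribution of timers, the probability of this event is given by a sum that telescopes to a logarithm.

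The authors of~\cite{BOS} ask whether a comparable number of states can achieve errors below $10^{-5}$. A second choice of parameters in our machine shows that it can.

\begin{theorem}\label{thm:all}
Let $0<\veps\leq1$, $0<\delta<1$ and $K=\lceil\log(8n/\veps)\rceil$. Then, with a universal implied constant,
\[
S^*(n,\veps,\delta)=O\left(\frac{nK^3\log(K/\veps)\log(2/\delta)}{\veps^2}\right).
\]
\end{theorem}

Finally, let $S^*_{\mathrm{MI}}(n,m,\veps,\delta)$ be the analogous memory complexity of estimating $I(X;Y)$ from i.i.d.\ pairs in $[n]\times[m]$. The next bound improves on the upper bound in~\cite[Theorem~3]{BOS}, whose leading term involves $L^6$.

\begin{theorem}\label{thm:MI}
Let $n,m\geq2$, $c>1$, $\beta>0$, $0<\delta<1$, $L=c\log(nm)+2$ and $\veps=\beta+6(nm)^{1-c}+3L(nm)^{-c}$. Then
\[
S^*_{\mathrm{MI}}(n,m,\veps,\delta)\leq nm\left(\frac{27L^4}{\beta^2\delta}+6L^2\right).
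\]
\end{theorem}

\section{Related work}
Inference with finite-state machines goes back to work such as that of Hellman and Cover~\cite{HC}; see~\cite{survey} for a survey. Acharya et al.~\cite{ABIS} and Aliakbarpour et al.~\cite{AMNW} estimate entropy with $O(\log(n/\veps))$ bits of memory and a nearly linear number of samples. The closest work to ours is~\cite{BOS}, and we keep its overall design: store one sample, derive from it a bit whose mean encodes the entropy, and pass the bits to a bias estimation machine.

That machine is due to Samaniego~\cite{Sam}, and Leighton and Rivest~\cite{LR} showed that its stationary law is binomial. Viewing it as an array in which a random cell is overwritten is Ryabko's imaginary sliding window~\cite{Ryabko}, a relative of the Ehrenfest urn. Its connection with coupon collecting appears in~\cite{BOS}. Reversing the order of i.i.d.\ updates is the idea behind backward iteration and coupling from the past~\cite{DF,PW}. We apply it to the updates completed by a fixed time.

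Montgomery-Smith and Sch\"urmann~\cite{MS} used the series of the logarithm to obtain an unbiased entropy estimator from the recurrence time of a sample. Recurrence times, combined with a Taylor correction, also underlie~\cite{AMNW}. Both estimators measure the waiting time, whereas we extract a single bit from it. To do so we use two standard tools from the literature on Bernoulli factories: racing two coins, and drawing a random exponent to realize a power series. See Dughmi et al.~\cite{DHKN} and Mendo~\cite{Mendo}. The step that we have not seen before is to combine these tools across dyadic scales, in identity~\eqref{eq:telescope} below, so that few states suffice.

\section{Preliminaries}
\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\log$ is the base-2 logarithm. Let $G$ be a random variable with the logarithmic distribution
\[
\Pr(G=j)=\frac{1}{j2^j\ln2},\qquad j=1,2,\ldots
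\]
The series $\sum_{j\geq1}y^j/j=-\ln(1-y)$ shows that these probabilities sum to one, and that
\begin{equation}\label{eq:pgf}
\E[r^G]=-\log(1-r/2)\qquad\text{for }0\leq r\leq1 .
\end{equation}
Since $j\ln2>1$ for $j\geq2$, we have $\Pr(G>J)\leq2^{-J}$ for every integer $J\geq1$.

We use two textbook facts. Hoeffding's inequality~\cite{Hoeffding} states that $\Pr(|F/N-\theta|>\gamma)\leq2e^{-2N\gamma^2}$ for $F\sim\Bin(N,\theta)$ and $\gamma>0$. The expected number of independent uniform draws from $[N]$ needed to see every value is $N\sum_{i=1}^N1/i\leq N(1+\ln N)$.

\subsection{Finite-State Bias Estimation Machine}
Samaniego's machine is a counter $Z\in\{0,\ldots,N\}$, which we start at $0$. On receiving a bit $B$, it draws a fresh $U\sim\Bern(Z/N)$ and sets
\begin{equation}\label{eq:update}
Z\gets Z-U+B .
\end{equation}
Our bits will take a random time to produce, and that time is correlated with the value of the bit. The following lemma allows for this.

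\begin{lemma}\label{lem:counter}
Let $(D_i,B_i)_{i\geq1}$ be i.i.d.\ pairs, where $D_i$ is a positive integer with finite mean and $B_i\sim\Bern(\theta)$. Suppose that the counter receives $B_i$ at time $D_1+\cdots+D_i$, and let $Z_t$ be its value at time $t$. Then for all $t\geq1$ and $\gamma>0$,
\[
\Pr\left(\left|\frac{Z_t}{N}-\theta\right|>\gamma\right)\leq2e^{-2N\gamma^2}+\frac{N(1+\ln N)\,\E[D_1]}{t}.
\]
\end{lemma}

\begin{proof}
Take an array of $N$ cells, all initially $0$, and let $B_i$ overwrite cell $I_i$. The $I_i$ are i.i.d.\ uniform on $[N]$ and independent of all the pairs. When the array has sum $Z$, the erased bit is $\Bern(Z/N)$, so the sum evolves by~\eqref{eq:update}. We may therefore take $Z_t$ to be the sum, over the cells, of the \emph{last} bit written by time $t$. Let $Z'_t$ be the sum, over the cells, of the \emph{first} bit written by time $t$. In both sums an unwritten cell contributes $0$.

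We claim that $Z_t$ and $Z'_t$ have the same law. Exactly $r$ bits have arrived by time $t$ on the event
\[
A_r=\{D_1+\cdots+D_r\leq t<D_1+\cdots+D_{r+1}\}.
\]
Reversing the order of the first $r$ triples $(D_i,B_i,I_i)$ preserves the law of the sequence and the event $A_r$, and on $A_r$ it exchanges $Z_t$ with $Z'_t$. Hence $\Pr(A_r,\,Z_t=z)=\Pr(A_r,\,Z'_t=z)$ for all $z$. Summing over $r\geq0$ proves the claim.

Now let $F$ be the sum, over the cells, of the first bit ever written. Given $(I_i)_{i\geq1}$, it is almost surely a sum of $N$ distinct $B_i$, so $F\sim\Bin(N,\theta)$. Let $\tau$ be the first index with $\{I_1,\ldots,I_\tau\}=[N]$, and put $T=D_1+\cdots+D_\tau$. If $T\leq t$, then $Z'_t=F$. Therefore
\[
\Pr(|Z_t/N-\theta|>\gamma)=\Pr(|Z'_t/N-\theta|>\gamma)\leq\Pr(|F/N-\theta|>\gamma)+\Pr(T>t).
\]
Since $\tau$ is independent of the $D_i$, we have $\E[T]=\E[\tau]\,\E[D_1]\leq N(1+\ln N)\,\E[D_1]$. Hoeffding's inequality bounds the first term and Markov's inequality bounds the second.
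\end{proof}

\section{Upper Bound - Entropy Estimation Algorithm}
In this section we describe the machine, count its states, compute the bias of the bits it produces, and deduce Theorems~\ref{thm:main} and~\ref{thm:all}.

\subsection{Description of the algorithm}
The parameters are positive integers $K$, $J$ and $N$. The machine consists of the counter $Z$ and a register. The register is either \emph{idle} or holds a triple $(x,k,j)\in[n]\times\{0,\ldots,K-1\}\times[J]$, and it is initially idle. The sample $X_t$ is processed by exactly one of the following rules.
\begin{enumerate}
\item If the register is idle, a \emph{round} begins. Set $x\gets X_t$, draw $k$ uniformly from $\{0,\ldots,K-1\}$, and independently draw $j$ from the law of $\min\{G,J\}$.
\item If the register holds $(x,k,j)$ and $X_t=x$, a \emph{hit} occurs. The round ends with the bit $B=0$.
\item If the register holds $(x,k,j)$ and $X_t\neq x$, then with probability $2^{-k}$ a \emph{tick} occurs, and otherwise nothing changes. A tick lowers $j$ by one if $j>1$, and ends the round with the bit $B=1$ if $j=1$.
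\end{enumerate}
The transition that ends a round also applies~\eqref{eq:update} and makes the register idle. The estimate is $\hat H=\min\{KZ/N,\ \log n\}$.

\subsection{Number of states in the machine}
The rules do not depend on time, and only the register and the counter are kept between samples. The number of states is thus
\begin{equation}\label{eq:states}
S=(nKJ+1)(N+1).
\end{equation}

\subsection{Analysis of one round}
\begin{lemma}\label{lem:round}
Let $D$ be the number of samples read in a round, let $B$ be its bit, and let $\theta=\Pr(B=1)$. Then
\[
\E[D]\leq n+1\qquad\text{and}\qquad|K\theta-H(p)|\leq2n2^{-K}+K2^{-J}.
\]
\end{lemma}

\begin{proof}
Condition on the stored symbol $x$, and put
\[
q=p_x>0,\qquad a_k=q+2^{-k}(1-q).
\]
Given $k$, each further sample is a hit with probability $q$ and a tick with probability $2^{-k}(1-q)$. A tick therefore precedes the next hit with probability $r_k=2^{-k}(1-q)/a_k$, and $j$ ticks precede it with probability $r_k^j$. Averaging over the initial $k$ and $j$,
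\[
K\Pr(B=1\mid x)=\sum_{k=0}^{K-1}\E\big[r_k^{\min\{G,J\}}\big].
\]
Replacing $\min\{G,J\}$ by $G$ changes each term by at most $\Pr(G>J)\leq2^{-J}$. The resulting sum can be computed exactly. Indeed, $1-r_k/2=a_{k+1}/a_k$ and $a_0=1$, so~\eqref{eq:pgf} gives
\begin{equation}\label{eq:telescope}
\sum_{k=0}^{K-1}\E\big[r_k^G\big]=\sum_{k=0}^{K-1}\log\frac{a_k}{a_{k+1}}=\log\frac1{a_K}.
\end{equation}
Moreover, $0\leq\log(a_K/q)\leq\log(1+2^{-K}/q)\leq2\cdot2^{-K}/q$. Hence
\[
\left|K\Pr(B=1\mid x)-\log\frac1{p_x}\right|\leq\frac{2\cdot2^{-K}}{p_x}+K2^{-J}.
\]
The round ends no later than the first hit, so we also have $\E[D\mid x]\leq1+1/p_x$. Both claims follow by averaging over $x\sim p$, because the mean of $\log(1/p_x)$ is $H(p)$ and the mean of $1/p_x$ is the size of the support of $p$, which is at most $n$.
\end{proof}

\subsection{Analysis of the algorithm for $t<\infty$ and $t=\infty$}
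Each round starts from the idle register, uses fresh samples and fresh randomness, and does not read $Z$. The lengths and bits of the rounds are therefore i.i.d.\ pairs, and Lemma~\ref{lem:counter} applies with $\gamma=\beta/K$. Capping the estimate at $\log n$ cannot increase its error. Together with Lemma~\ref{lem:round}, this gives, for every $p$, $\beta>0$ and $t\geq1$,
\begin{equation}\label{eq:master}
\Pr\Big(|\hat H(M_t)-H(p)|>\beta+2n2^{-K}+K2^{-J}\Big)\leq2e^{-2N\beta^2/K^2}+\frac{(n+1)N(1+\ln N)}{t}.
\end{equation}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=J=\lceil c\log n\rceil\leq L-1$, and take $N$ as in~\eqref{eq:time}. Then $\beta+2n2^{-K}+K2^{-J}\leq\veps$, and the first term on the right of~\eqref{eq:master} is at most $\delta$. The second term tends to $0$ as $t\to\infty$, and is at most $\delta$ when $t$ satisfies~\eqref{eq:time}. Finally, $nKJ+1\leq nL^2$, and $\ln(2/\delta)\leq2/\delta$ gives $N+1\leq L^2/(\beta^2\delta)+2$. Substituting these in~\eqref{eq:states} yields~\eqref{eq:main}.
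\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $K$ as in the statement, $J=\lceil\log(4K/\veps)\rceil$, $\beta=\veps/2$ and $N=\lceil2K^2\ln(2/\delta)/\veps^2\rceil$. Then $2n2^{-K}$ and $K2^{-J}$ are each at most $\veps/4$, and the right side of~\eqref{eq:master} has limit at most $\delta$. By~\eqref{eq:states}, the machine has $O(nKJN)$ states.
\end{proof}

\section{Memory Complexity of Mutual Information Estimation}
Since $I(X;Y)=H(X)+H(Y)-H(X,Y)$, one counter can average the bits of three kinds of rounds.

\begin{proof}[Proof of Theorem~\ref{thm:MI}]
Take $K=J=\lceil c\log(nm)\rceil$ and $N=\lceil9L^2\ln(2/\delta)/(2\beta^2)\rceil$. At the start of each round, choose one of the streams $X$, $Y$ and $(X,Y)$ uniformly at random, and run the round on that stream. In the third case, complement the bit before passing it to the counter. The stored symbol lies in the disjoint union of the three alphabets, so it also records the choice. The number of states is
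\[
\big((n+m+nm)KJ+1\big)(N+1)\leq3nmL^2\left(\frac{9L^2}{\beta^2\delta}+2\right).
\]
Let $\theta_X$, $\theta_Y$ and $\theta_{XY}$ be the biases in Lemma~\ref{lem:round} for the three streams. The counter receives bits whose mean $\theta$ satisfies $3\theta-1=\theta_X+\theta_Y-\theta_{XY}$. By Lemma~\ref{lem:round}, the rounds have finite mean length and
\[
|K(3\theta-1)-I(X;Y)|\leq3\big(2nm2^{-K}+K2^{-J}\big)\leq\veps-\beta .
\]
Output $K(3Z/N-1)$, clipped to $[0,\log\min\{n,m\}]$. By Lemma~\ref{lem:counter} with $\gamma=\beta/(3K)$, the asymptotic probability of an error larger than $\veps$ is at most $\delta$.
\end{proof}

\section{Conclusions and open problems}
The error floor of $10^{-5}$ in~\cite{BOS} comes from the Morris counter and is not forced by finite memory. In our machine the only systematic errors come from cutting off two sums, and they decay exponentially in $K$ and $J$.

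We have not revisited the lower bounds of~\cite{BOS}. For small fixed $\veps$ and $\delta$ they give $S^*=\Omega(n)$, while Theorem~\ref{thm:all} gives $S^*=O(n\log^3n\,\log\log n)$. The correct polylogarithmic factor remains to be determined.

\begin{thebibliography}{99}
\bibitem{BOS} T. Berg, O. Ordentlich, and O. Shayevitz, ``Memory complexity of estimating entropy and mutual information,'' arXiv:2406.06312, 2024.
\bibitem{Morris} R. Morris, ``Counting large numbers of events in small registers,'' \emph{Commun. ACM}, vol.~21, no.~10, 1978.
\bibitem{Flajolet} P. Flajolet, ``Approximate counting: A detailed analysis,'' \emph{BIT}, vol.~25, 1985.
\bibitem{HC} M. E. Hellman and T. M. Cover, ``Learning with finite memory,'' \emph{Ann. Math. Statist.}, vol.~41, no.~3, 1970.
\bibitem{survey} T. Berg, O. Ordentlich, and O. Shayevitz, ``Statistical inference with limited memory: A survey,'' arXiv:2312.15225.
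\bibitem{ABIS} J. Acharya, S. Bhadane, P. Indyk, and Z. Sun, ``Estimating entropy of distributions in constant space,'' in \emph{NeurIPS}, 2019.
\bibitem{AMNW} M. Aliakbarpour, A. McGregor, J. Nelson, and E. Waingarten, ``Estimation of entropy in constant space with improved sample complexity,'' in \emph{NeurIPS}, 2022.
\bibitem{Sam} F. J. Samaniego, ``Estimating a binomial parameter with finite memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~5, 1973.
\bibitem{LR} F. T. Leighton and R. L. Rivest, ``Estimating a probability using finite memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~6, 1986.
\bibitem{Ryabko} B. Ryabko, ``The imaginary sliding window as a new data structure for adaptive algorithms,'' arXiv:0809.4743.
\bibitem{DF} P. Diaconis and D. Freedman, ``Iterated random functions,'' \emph{SIAM Review}, vol.~41, no.~1, 1999.
\bibitem{PW} J. G. Propp and D. B. Wilson, ``Exact sampling with coupled Markov chains and applications to statistical mechanics,'' \emph{Random Structures \& Algorithms}, vol.~9, 1996.
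\bibitem{MS} S. Montgomery-Smith and T. Sch\"urmann, ``Unbiased estimators for entropy and class number,'' arXiv:1410.5002.
\bibitem{DHKN} S. Dughmi, J. Hartline, R. Kleinberg, and R. Niazadeh, ``Bernoulli factories and black-box reductions in mechanism design,'' arXiv:1703.04143.
\bibitem{Mendo} L. Mendo, ``An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series,'' arXiv:1612.08923.
\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.
\end{thebibliography}

\end{document}
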